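\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\proofof}[1]{\noindent\underline{Proof of #1.}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{Stationary discrete velocity Boltzmann equations in the plane:\\ a direct existence proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
A short proof is given of the theorem of Arkeryd and Nouri on the existence of stationary mild solutions to discrete velocity Boltzmann equations in a plane domain, for prescribed inflow and non-colinear interacting velocities. The solution is found directly, as a fixed point in a weak $L^1$ topology, without any sequence of approximate equations. The key step is an entropy estimate for a suitably chosen linear problem, which yields both the compactness and the bound on the entropy dissipation. The proof also shows that the gain and loss terms are integrable, and that a solution exists as soon as the inflow of mass is finite.
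\footnotetext[1]{2020 Mathematics Subject Classification; 35Q20, 82C40, 47H10.}
\footnotetext[2]{Key words; discrete velocity model, stationary inflow problem, weak compactness, fixed point.}

%
% SECTION 1
%
\section{Introduction.}

In a discrete velocity model of the Boltzmann equation, the particles of a rarefied gas have only finitely many velocities. The kinetic equation then becomes a system of transport equations, coupled through quadratic terms which describe binary collisions. Here the velocities $v_1,\dots,v_p$ lie in $\R^2$. For densities $f=(f_i)_{1\leq i\leq p}$, the collision operator is $Q_i(f,f)=Q_i^+(f,f)-f_i\nu_i(f)$, with gain term and collision frequency
\begin{align*}
&Q_i^+(f,f)=\sum_{j,l,m=1}^p\Gamma_{ij}^{lm}f_lf_m,\qquad \nu_i(f)=\sum_{j,l,m=1}^p\Gamma_{ij}^{lm}f_j .
\end{align*}
The coefficients have the symmetries
\begin{align}\label{symmetries}
&\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\geq 0,
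\end{align}
and collisions conserve momentum and energy,
\begin{align}\label{conservation}
&v_i+v_j=v_l+v_m,\quad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2\qquad\text{if }\ \Gamma_{ij}^{lm}>0 .
\end{align}
In particular $\sum_iQ_i(f,f)=0$ and $\sum_iv_iQ_i(f,f)=0$. A model with no collision invariants besides mass, momentum and energy is called normal. Write $v\times w=\det(v,w)$ for $v,w\in\R^2$. We assume that interacting velocities are never colinear,
\begin{align}\label{generic}
&v_i\times v_j\neq 0\qquad\text{if }\ \Gamma_{ij}^{lm}>0 .
\end{align}
The gas occupies a bounded, strictly convex open set $\Omega\subset\R^2$ of class $C^2$, with inward unit normal $n$. Set $\partial\Omega_i^\pm=\{Z\in\partial\Omega\,;\ \pm v_i\cdot n(Z)>0\}$. The $i$-characteristic through $z\in\Omega$ is the chord
\begin{align*}
&\Omega\cap(z+\R v_i)=\{z+sv_i\,;\ -s_i^+(z)<s<s_i^-(z)\},
\end{align*}
and it enters $\Omega$ at $z_i^+(z)=z-s_i^+(z)v_i\in\partial\Omega_i^+$. A mild solution of the stationary problem
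\begin{align}\label{problem}
&v_i\cdot\nabla f_i=Q_i(f,f)\ \text{ in }\Omega,\qquad f_i=f_{bi}\ \text{ on }\partial\Omega_i^+,\qquad 1\leq i\leq p,
\end{align}
is a function $f$ such that
\begin{align}\label{mild}
&f_i(z)=f_{bi}(z_i^+(z))+\int_{-s_i^+(z)}^0Q_i(f,f)(z+sv_i)\,ds,\quad\text{a.a. }z\in\Omega,\quad 1\leq i\leq p .
\end{align}
Its mass and entropy are $\sum_i\int_\Omega f_i\,dz$ and $\sum_i\int_\Omega f_i\ln f_i\,dz$, and its entropy dissipation is
\begin{align*}
&D(f)=\sum_{i,j,l,m=1}^p\Gamma_{ij}^{lm}\int_\Omega(f_lf_m-f_if_j)\ln\frac{f_lf_m}{f_if_j}\,dz .
\end{align*}
The last integrand is $0$ where both products vanish, and $+\infty$ where exactly one does. The aim of the paper is a simple proof of the following result.

\begin{theorem}\label{main}
Assume \eqref{symmetries}--\eqref{generic}, and let the boundary values $f_{bi}\geq0$ satisfy
\begin{align}\label{inflow}
&\int_{\partial\Omega_i^+}v_i\cdot n\;f_{bi}(1+\ln f_{bi})\,d\sigma<+\infty,\quad 1\leq i\leq p .
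\end{align}
Then \eqref{problem} has a non-negative mild solution $f\in(L^1(\Omega))^p$ with finite mass and entropy dissipation. Moreover, its entropy is finite, and $Q_i^+(f,f)$ and $f_i\nu_i(f)$ belong to $L^1(\Omega)$.
\end{theorem}

For normal models, and without its last sentence, this is the main theorem of Arkeryd and Nouri \cite{AN}. Normality plays no role below. The solution is absolutely continuous along almost every characteristic, so it also satisfies the exponential multiplier and renormalized forms of \eqref{problem}. By \eqref{generic}, a zero velocity takes part in no collision. It carries no boundary condition either, and is discarded.

Early results on discrete velocity models, largely one-dimensional, are surveyed in \cite{PI}. The plane Broadwell model does not satisfy \eqref{generic}. For that model, Cercignani, Illner and Shinbrot \cite{CIS} solved the stationary inflow problem in a rectangle with continuous data, and Arkeryd and Nouri \cite{ANb} treated data with finite mass and entropy. General plane models without parallel velocities were studied in \cite{AN1} when all velocities lie in one open half-plane, and in \cite{AN2} when each velocity belongs to a single collision circle. These restrictions were lifted in \cite{AN}, which contains, to our knowledge, the only earlier proof under \eqref{generic} alone. That proof solves a damped, mollified and truncated system, and removes the damping and mollification, by lemmas from \cite{AN1}. It then removes the truncation, using exceptional sets of characteristics, the Kolmogorov--Riesz theorem, and sub- and supersolutions in the manner of DiPerna and Lions \cite{DPL}.

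None of these steps is needed here. We freeze one factor in each collision product, and solve the resulting linear problem by a contraction. The frozen factor can be chosen so that its velocity is transversal to those of the scattered particle, both before and after the collision. With this choice the linear problem has an entropy estimate, and one application of the Schauder--Tychonoff theorem solves \eqref{problem} up to a constant factor $\lambda\leq1$ in front of $Q$. Conservation of momentum then shows that $\lambda=1$.

The choice of the frozen factor and the ensuing entropy estimate appear to be new. Several other ingredients are borrowed. The momentum bound of Lemma \ref{momentum}, and the control of a density by its outgoing value, come from \cite[Section 3]{AN}. A mass conserving problem with one frozen factor is used in \cite[Section 2]{AN1}. The spaces $X_i$ and the product estimate \eqref{product} follow Tartar's work \cite{T2} on evolution problems in one space dimension. Lemma \ref{weak-product} is an $L^1$ version of a basic case of the compensated compactness of Murat \cite{M} and Tartar \cite{T1}, and is proven by a classical Banach space argument, cf.\ \cite{Ry}. The factor $\lambda$ is a variant of Schaefer's device \cite{S}. Apart from the general facts of functional analysis stated in Section \ref{Section3}, everything that is used is proven below.

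The linear problem is studied in Section \ref{Section2}. Section \ref{Section3} establishes its weak compactness and continuity properties, and produces the fixed point. The proof of Theorem \ref{main} is completed in Section \ref{Section4}.

%
% SECTION 2
%
\section{A linear problem.}\label{Section2}

Label the $i$-characteristic through $z$ by $y=v_i\times z$, which runs over a bounded interval $I_i$. Denote the integral of a function $g$ along it by
\begin{align*}
&\langle g\rangle_i(y)=\int_{-s_i^+(z)}^{s_i^-(z)}g(z+sv_i)\,ds,\qquad\text{so that}\quad\int_{I_i}\langle g\rangle_i\,dy=\int_\Omega g\,dz .
\end{align*}
Functions on $\partial\Omega_i^\pm$ are regarded as functions of $y$, with $dy=|v_i\cdot n|\,d\sigma$. Relations between functions hold almost everywhere. The $L^1$ norm on $\Omega$ or on $I_i$ is written $\|\cdot\|_1$, and for $p$-tuples it is summed over the components. By \eqref{inflow}, the mass inflow
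\begin{align*}
&B=\|f_b\|_1
\end{align*}
is finite. We assume $B>0$, since otherwise $f=0$ is a solution.

Let $X_i\subset L^1(\Omega)$ be the space of functions
\begin{align*}
&u(z)=u^{\inn}(v_i\times z)+\int_{-s_i^+(z)}^0q(z+sv_i)\,ds,\qquad u^{\inn}\in L^1(I_i),\quad q=v_i\cdot\nabla u\in L^1(\Omega),
\end{align*}
with norm $\|u^{\inn}\|_1+\|q\|_1$. Through $u\mapsto(u^{\inn},q)$, it is isometric to $L^1$ of the disjoint union of $I_i$ and $\Omega$. Set $X=X_1\times\dots\times X_p$, and let $X_+$ be the cone of its non-negative elements.

A function $u\in X_i$ is absolutely continuous on almost every $i$-characteristic. Let $u^{\out}(y)$ be its value at the outgoing end of the characteristic $y$, and $u^*(y)$ the supremum of $|u|$ on it. Then $\|u^*\|_1\leq\|u\|_{X_i}$. Along an $i$-characteristic, the label $v_j\times z$ varies at the constant speed $|v_i\times v_j|$. Since $|w(z)|\leq w^*(v_j\times z)$ for $w\in X_j$, it follows that, when $v_i\times v_j\neq0$,
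\begin{align}\label{product}
&\langle|w|\rangle_i\leq\frac{\|w^*\|_1}{|v_i\times v_j|},\qquad\|uw\|_1\leq\frac{\|u^*\|_1\|w^*\|_1}{|v_i\times v_j|},\qquad u\in X_i,\quad w\in X_j .
\end{align}

A collision $(v_l,v_m)\to(v_i,v_j)$ will be viewed as the scattering of a particle from $v_l$ to $v_i$ by a given background of velocity $v_m$. Condition \eqref{generic} makes $v_m$ transversal to $v_l$, but not necessarily to $v_i$. This is remedied by redistributing the collision coefficients.

\begin{lemma}\label{coefficients}
There are constants $\gamma_{ij}^{lm}\geq0$ such that
\begin{align}\label{gamma}
&\gamma_{ij}^{lm}=\gamma_{ji}^{ml},\qquad\gamma_{ij}^{lm}+\gamma_{ij}^{ml}=\gamma_{ij}^{lm}+\gamma_{ji}^{lm}=2\Gamma_{ij}^{lm},
\end{align}
and such that $\gamma_{ij}^{lm}>0$ implies $v_l\times v_m\neq0$ and $v_i\times v_m\neq0$.
\end{lemma}

\proofof{Lemma \ref{coefficients}}
Let $d_{ij}^{lm}=|v_i\times v_m|\,|v_j\times v_l|$. If $\Gamma_{ij}^{lm}>0$, the left-hand side of the identity
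\begin{align*}
&(v_i\times v_j)(v_l\times v_m)=(v_i\times v_l)(v_j\times v_m)-(v_i\times v_m)(v_j\times v_l)
\end{align*}
is non-zero by \eqref{symmetries} and \eqref{generic}. Hence $d_{ij}^{lm}+d_{ij}^{ml}>0$, and we set
\begin{align*}
&\gamma_{ij}^{lm}=2\Gamma_{ij}^{lm}\,\frac{d_{ij}^{lm}}{d_{ij}^{lm}+d_{ij}^{ml}}\,.
\end{align*}
Otherwise set $\gamma_{ij}^{lm}=0$. The assertions follow from \eqref{symmetries}, \eqref{generic} and $d_{ij}^{lm}=d_{ji}^{ml}$. \cqfd

For $h\in X_+$ and $F\in X$, define
\begin{align*}
&a_{il}(h)=\sum_{j,m}\gamma_{ij}^{lm}h_m,\qquad G_i(h,F)=\sum_la_{il}(h)F_l .
\end{align*}
By \eqref{gamma} and \eqref{symmetries},
\begin{align}\label{consistency}
&G_i(h,h)=Q_i^+(h,h),\qquad\sum_ia_{il}(h)=\nu_l(h).
\end{align}
Each product occurring in $G_i(h,F)$ or $\nu_i(h)F_i$ involves two non-colinear velocities, and so is integrable by \eqref{product}. Also, $\nu_i(h)$ and $a_{il}(h)$ only contain components $h_m$ with $v_i\times v_m\neq0$. Hence \eqref{product} gives a constant $\kappa$, depending only on the model, such that
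\begin{align}\label{kappa}
&\langle\nu_i(h)\rangle_i+\sum_l\langle a_{il}(h)\rangle_i\leq\kappa\|h^*\|_1,\qquad h\in X_+,\quad 1\leq i\leq p .
\end{align}
The linear problem with background $h$ is
\begin{align}\label{linear}
&v_i\cdot\nabla F_i+\nu_i(h)F_i=G_i(h,F),\qquad F_i^{\inn}=f_{bi},\qquad1\leq i\leq p .
\end{align}

\begin{lemma}\label{linear-existence}
For every $h\in X_+$, problem \eqref{linear} has a unique solution $F=S(h)$ in $X$. It is non-negative, and $\|F^{\out}\|_1=B$. Set
\begin{align*}
&N(h)=B+\sum_i\int_\Omega G_i(h,F)\,dz .
\end{align*}
If $M$ is any constant such that $\langle\nu_i(h)\rangle_i\leq M$ for all $i$, then
\begin{align}\label{linear-bounds}
&F_i^*\leq e^MF_i^{\out},\qquad\|F^*\|_1\leq N(h)\leq e^MB .
\end{align}
\end{lemma}

\proofof{Lemma \ref{linear-existence}}
Such an $M$ exists by \eqref{kappa}. Write $\nu_i=\nu_i(h)$. Given $\beta\in L^1(I_i)$ and $g\in L^1(\Omega)$, the scalar problem $v_i\cdot\nabla u+\nu_iu=g$, $u^{\inn}=\beta$, has the unique solution
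\begin{align*}
&u(z)=\beta(v_i\times z)\,e^{-\int_{-s_i^+(z)}^0\nu_i(z+rv_i)dr}+\int_{-s_i^+(z)}^0g(z+sv_i)\,e^{-\int_s^0\nu_i(z+rv_i)dr}ds .
\end{align*}
The exponentials lie in $[e^{-M},1]$. Thus $u^*\leq|\beta|+\langle|g|\rangle_i$, so that $\nu_iu\in L^1(\Omega)$ and $u\in X_i$. Moreover,
\begin{align}\label{scalar}
&u\geq0\quad\text{and}\quad u^*\leq\beta+\langle g\rangle_i\leq e^Mu^{\out}\qquad\text{if }\ \beta,g\geq0 .
\end{align}
For $\beta=0$ and $g\geq0$ this gives $\langle\nu_iu\rangle_i=\langle g\rangle_i-u^{\out}\leq(1-e^{-M})\langle g\rangle_i$. Splitting a general $g$ into its positive and negative parts, we get
\begin{align}\label{absorption}
&\|\nu_iu\|_1\leq(1-e^{-M})\|g\|_1\qquad\text{if }\ \beta=0 .
\end{align}
For $g\in(L^1(\Omega))^p$, let $U_i(g)$ solve the scalar problem with data $(f_{bi},g_i)$. The solutions of \eqref{linear} in $X$ are exactly the functions $U(g)$, where $g$ is a fixed point of $g\mapsto G(h,U(g))$. This map preserves non-negativity. It is a contraction of $(L^1(\Omega))^p$, since by \eqref{consistency} and \eqref{absorption},
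\begin{align*}
&\|G(h,U(g)-U(g'))\|_1\leq\sum_l\|\nu_l\,(U_l(g)-U_l(g'))\|_1\leq(1-e^{-M})\|g-g'\|_1 .
\end{align*}
Existence, uniqueness and non-negativity follow. By \eqref{consistency}, $\sum_iv_i\cdot\nabla F_i=0$, and integration over $\Omega$ gives $\|F^{\out}\|_1=B$. Finally, \eqref{scalar} reads $F_i^*\leq f_{bi}+\langle G_i(h,F)\rangle_i\leq e^MF_i^{\out}$. Integrating in $y$ and summing over $i$ completes the proof of \eqref{linear-bounds}. \cqfd

The next lemma is the central estimate. Let $H(x)=x\ln x-x+1\geq0$ and
\begin{align*}
&E_M=\sum_i\int_{I_i}H(f_{bi})\,dy+Me^MB,
\end{align*}
which is finite by \eqref{inflow}. By convention, $x\ln^+(x/t)$ is $0$ for $x=0$ and $+\infty$ for $x>0=t$, and $0\cdot\infty=0$.

\begin{lemma}\label{linear-entropy}
If $h\in X_+$ and $\kappa\|h^*\|_1\leq M$, then $F=S(h)$ satisfies
\begin{align}\label{entropy}
&\sum_i\int_{I_i}H(F_i^{\out})\,dy+\sum_{i,l}\int_\Omega a_{il}(h)F_l\ln^+\frac{F_l}{F_i}\,dz\leq E_M .
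\end{align}
\end{lemma}

\proofof{Lemma \ref{linear-entropy}}
Let $\psi_k(x)=\max\{-k,\min\{\ln x,k\}\}$ and $H_k(x)=\int_1^x\psi_k(t)\,dt$. The functions $H_k$ are non-negative, $C^1$ and Lipschitz on $[0,+\infty[$, and increase to $H$ as $k\to+\infty$. Multiply \eqref{linear} by $\psi_k(F_i)$, integrate over $\Omega$ and sum over $i$. By the chain rule along characteristics and \eqref{consistency},
\begin{align*}
&\sum_i\int_{I_i}\big(H_k(F_i^{\out})-H_k(f_{bi})\big)\,dy=\sum_{i,l}\int_\Omega a_{il}(h)F_l\,\big(\psi_k(F_i)-\psi_k(F_l)\big)\,dz .
\end{align*}
Now $F_l\,(\psi_k(F_i)-\psi_k(F_l))^+\leq F_l\ln^+(F_i/F_l)\leq F_i$. So by \eqref{kappa} and \eqref{linear-bounds}, the positive parts of the integrands on the right contribute at most
\begin{align*}
&\sum_{i,l}\int_\Omega a_{il}(h)F_i\,dz\leq\sum_i\int_{I_i}F_i^*\sum_l\langle a_{il}(h)\rangle_i\,dy\leq Me^MB .
\end{align*}
Moving the negative parts to the left, we obtain
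\begin{align*}
&\sum_i\int_{I_i}H_k(F_i^{\out})\,dy+\sum_{i,l}\int_\Omega a_{il}(h)F_l\,\big(\psi_k(F_l)-\psi_k(F_i)\big)^+dz\leq E_M .
\end{align*}
Fatou's lemma gives \eqref{entropy}. \cqfd

%
% SECTION 3
%
\section{On weak compactness and the fixed point.}\label{Section3}

Three classical facts are used. In the first two the measure space is finite; see \cite[Chapter 5]{AK}.
\begin{itemize}
\item[(a)] \emph{The Dunford--Pettis criterion.} A bounded subset of $L^1$ is relatively weakly compact, or equivalently relatively weakly sequentially compact, if and only if it is uniformly integrable.

\item[(b)] \emph{The Dunford--Pettis property.} If $u^k\rightharpoonup u$ weakly in $L^1$, and $\xi^k\rightharpoonup\xi$ for the weak topology $\sigma(L^\infty,(L^\infty)')$, then $\int\xi^ku^k\to\int\xi u$.

We recall the reason. One may take $\xi=0$. For $x$ outside a single null set, all finite rational combinations, hence all finite real ones, satisfy $|\sum c_k\xi^k(x)|\leq\|\sum c_k\xi^k\|_\infty$. Evaluation at such an $x$ extends by the Hahn--Banach theorem to an element of $(L^\infty)'$. So the bounded sequence $(\xi^k)$ tends to $0$ a.e., and Egorov's theorem together with (a) concludes.

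\item[(c)] \emph{The Schauder--Tychonoff theorem}, in the form of \cite{AGP}. Let $K$ be a non-empty closed convex subset of a separable Banach space. If $T:K\to K$ is weakly sequentially continuous and $T(K)$ is relatively weakly compact, then $T$ has a fixed point.

This is the usual theorem applied to the closed convex hull of $T(K)$, which is compact and metrizable for the weak topology \cite[V.6 and V.10]{DS}.
\end{itemize}

\begin{lemma}\label{weak-product}
Let $v_i\times v_j\neq0$. If $u^k\rightharpoonup u$ weakly in $X_i$ and $w^k\rightharpoonup w$ weakly in $X_j$, then $u^kw^k\rightharpoonup uw$ weakly in $L^1(\Omega)$.
\end{lemma}

\proofof{Lemma \ref{weak-product}}
Fix $\varphi\in L^\infty(\Omega)$. By \eqref{product}, the formula $(Lw)(u)=\int_\Omega\varphi uw\,dz$ defines a bounded linear operator $L$ from $X_j$ to the dual $X_i'$. Bounded operators preserve weak convergence, so $Lw^k\rightharpoonup Lw$ for $\sigma(X_i',X_i'')$. Since $X_i$ is an $L^1$ space, (b) gives $(Lw^k)(u^k)\to(Lw)(u)$. \cqfd

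\begin{proposition}\label{fixed-point}
For every $R>0$, the map
\begin{align*}
&T(h)=\min\Big\{1,\frac{R}{N(h)}\Big\}\,S(h)
\end{align*}
has a fixed point $h\in X_+$ with $\|h^*\|_1\leq R$.
\end{proposition}

\proofof{Proposition \ref{fixed-point}}
Let $M=\kappa R$ and $\Phi(x)=H(\max\{x,1\})$. The function $\Phi$ is convex and non-decreasing, $0\leq\Phi\leq H$, and $\Phi(x)/x\to+\infty$ as $x\to+\infty$. We apply (c) to
\begin{align*}
&K=\Big\{h\in X_+\,;\ \|h^*\|_1\leq R,\quad\sum_i\int_{I_i}\Phi(e^{-M}h_i^*)\,dy\leq E_M\Big\}.
\end{align*}
This set contains $0$. The map $u\mapsto u^*$ is sublinear, and continuous from $X_i$ to $L^1(I_i)$. Hence $K$ is convex, and closed by Fatou's lemma.

\medskip
\noindent\emph{Invariance.} Let $h\in K$ and $F=S(h)$. By \eqref{kappa}, \eqref{linear-bounds} and \eqref{entropy},
\begin{align}\label{Phi-bound}
&\sum_i\int_{I_i}\Phi(e^{-M}F_i^*)\,dy\leq\sum_i\int_{I_i}\Phi(F_i^{\out})\,dy\leq E_M .
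\end{align}
As $0\leq T(h)\leq F$, the second inequality defining $K$ holds for $T(h)$. The first follows from $\|F^*\|_1\leq N(h)$.

\medskip
\noindent\emph{Compactness.} Let $h\in K$, $F=S(h)$ and $v_l\times v_m\neq0$. For a measurable set $A\subset\Omega$ and $\Lambda>0$, separate the characteristics on which $F_l^*>\Lambda$ or $h_m^*>\Lambda$, and use \eqref{product} on them. This gives
\begin{align*}
&\int_AF_lh_m\,dz\leq\Lambda^2|A|+\frac{1}{|v_l\times v_m|}\Big(R\int_{F_l^*>\Lambda}F_l^*\,dy+e^MB\int_{h_m^*>\Lambda}h_m^*\,dy\Big).
\end{align*}
By \eqref{Phi-bound}, the definition of $K$ and the growth of $\Phi$, the last two integrals tend to $0$ as $\Lambda\to+\infty$, uniformly in $h\in K$. So these products are bounded in $L^1(\Omega)$ and uniformly integrable, and by \eqref{linear} so are the derivatives $v_i\cdot\nabla F_i$. The ingoing values $F_i^{\inn}=f_{bi}$ are fixed. By (a), $S(K)$ is relatively weakly compact in $X$. The same then holds for $T(K)\subset[0,1]\cdot S(K)$.

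\medskip
\noindent\emph{Continuity.} Let $h^k\rightharpoonup h$ weakly in $K$, and let $F$ be the weak limit of a subsequence of $(S(h^k))$. By Lemma \ref{weak-product}, each term of \eqref{linear} passes to the limit weakly in $L^1$. Hence $F=S(h)$ by uniqueness, and by compactness the whole sequence $(S(h^k))$ converges weakly to $S(h)$. Lemma \ref{weak-product} also gives $N(h^k)\to N(h)\geq B>0$. Therefore $T(h^k)\rightharpoonup T(h)$. \cqfd

%
% SECTION 4
%
\section{The solution of the nonlinear problem.}\label{Section4}

It remains to choose $R$ so that the scalar factor in $T$ equals one at the fixed point. This rests on the following estimate, due to Arkeryd and Nouri \cite{AN}.

\begin{lemma}\label{momentum}
There is a constant $\kappa_0$, depending only on the model, with the following property. If $\lambda\geq0$ is a constant and $F\in X_+$ satisfies
\begin{align}\label{lambda-problem}
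&v_i\cdot\nabla F_i=\lambda Q_i(F,F),\qquad F_i^{\inn}=f_{bi},\qquad1\leq i\leq p,
\end{align}
then $\langle\nu_i(F)\rangle_i\leq\kappa_0B$ for all $i$.
\end{lemma}

\proofof{Lemma \ref{momentum}}
Conservation of mass gives $\|F^{\out}\|_1=B$. Fix $i$ and set $c_j=v_i\times v_j$, so that $\sum_jc_jQ_j(F,F)=0$ by conservation of momentum. Let $\rho\geq0$ be continuous on $\R$ with integral one, and set
\begin{align*}
&\varphi(z)=\int_{-\infty}^{v_i\times z}\rho(y)\,dy .
\end{align*}
Then $0\leq\varphi\leq1$ and $v_j\cdot\nabla\varphi=c_j\,\rho(v_i\times z)$. Integrating $v_j\cdot\nabla(\varphi F_j)$ over $\Omega$ along the $j$-characteristics gives
\begin{align*}
&\Big|c_j\int_\Omega\rho(v_i\times z)F_j\,dz+\lambda\int_\Omega\varphi\,Q_j(F,F)\,dz\Big|\leq\|F_j^{\out}\|_1+\|f_{bj}\|_1 .
\end{align*}
Multiply the expression between the bars by $c_j$ and sum over $j$. The collision terms cancel, leaving
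\begin{align*}
&\int_{I_i}\rho(y)\sum_jc_j^2\,\langle F_j\rangle_i(y)\,dy\leq2B\max_j|c_j| .
\end{align*}
Since $\rho$ is arbitrary, $\sum_jc_j^2\langle F_j\rangle_i\leq2B\max_j|c_j|$. By \eqref{generic}, only components $F_j$ with $c_j\neq0$ occur in $\nu_i(F)$, and the lemma follows. \cqfd

\proofof{Theorem \ref{main}}
Take $R=e^{\kappa_0B}B$, and let $h$ be the fixed point of Proposition \ref{fixed-point}. Then
\begin{align*}
&h=\lambda f,\qquad\text{where}\quad f=S(h),\quad\lambda=\min\{1,R/N(h)\}.
\end{align*}
By \eqref{linear} and \eqref{consistency}, $f$ solves \eqref{lambda-problem}. Lemma \ref{momentum} gives $\langle\nu_i(h)\rangle_i\leq\langle\nu_i(f)\rangle_i\leq\kappa_0B$. We may therefore use \eqref{linear-bounds} with the constant $\kappa_0B$, and get $N(h)\leq e^{\kappa_0B}B=R$. Hence $\lambda=1$ and $h=f$.

Thus $f\in X_+$ satisfies \eqref{mild}. Its mass is finite, and its gain and loss terms are integrable by \eqref{product}. Its entropy is finite by \eqref{Phi-bound}, since $f_i(z)\leq f_i^*(v_i\times z)$ and $\Omega$ is bounded.

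For the entropy dissipation, use $(x-t)\ln(x/t)\leq x\ln^+(x/t)+t\ln^+(t/x)$, and then the symmetries \eqref{symmetries} and \eqref{gamma}:
\begin{align*}
D(f)&\leq2\sum_{i,j,l,m}\Gamma_{ij}^{lm}\int_\Omega f_lf_m\ln^+\frac{f_lf_m}{f_if_j}\,dz
=2\sum_{i,j,l,m}\gamma_{ij}^{lm}\int_\Omega f_lf_m\ln^+\frac{f_lf_m}{f_if_j}\,dz\\
&\leq2\sum_{i,j,l,m}\gamma_{ij}^{lm}\int_\Omega f_lf_m\Big(\ln^+\frac{f_l}{f_i}+\ln^+\frac{f_m}{f_j}\Big)dz
=4\sum_{i,l}\int_\Omega a_{il}(f)f_l\ln^+\frac{f_l}{f_i}\,dz .
\end{align*}
Since $f=S(f)$ and $\|f^*\|_1\leq R$, Lemma \ref{linear-entropy} gives $D(f)\leq4E_{\kappa R}<+\infty$. \cqfd

\begin{remark}\upshape
A non-negative mild solution with finite mass and integrable gain and loss terms exists even if \eqref{inflow} is weakened to $B<+\infty$. Indeed, choose $\Lambda_r\geq1$, $r\geq1$, with $\Lambda_{r+1}\geq e\Lambda_r$ and $\sum_i\int_{f_{bi}>\Lambda_r}f_{bi}\,dy\leq2^{-r}$. Set
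\begin{align*}
&\psi(x)=\sum_{r\geq1}\min\{1,\ln^+(x/\Lambda_r)\},\qquad\Phi(x)=\int_0^x\psi(t)\,dt .
\end{align*}
Then $\Phi$ is convex, non-decreasing and superlinear, $\sum_i\int_{I_i}\Phi(f_{bi})\,dy\leq1$, and $\psi(x)-\psi(t)\leq\ln^+(x/t)$ for $t>0$. The proof of Lemma \ref{linear-entropy}, with $\psi_k=\min\{\psi,k\}$ and $H_k(x)=\int_0^x\psi_k(t)\,dt$, gives
\begin{align*}
&\sum_i\int_{I_i}\Phi(F_i^{\out})\,dy\leq1+Me^MB .
\end{align*}
With this $\Phi$, and $1+Me^MB$ in place of $E_M$, the proof of Proposition \ref{fixed-point} and the argument for $\lambda=1$ apply unchanged.
\end{remark}

\end{document}
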